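\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbb K}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\CS}{\mathcal S}
\newcommand{\CA}{\mathcal A}
\newcommand{\Of}{\mathcal O}
\newcommand{\ff}{\mathfrak f}
\newcommand{\tX}{\widetilde X}
\newcommand{\bangle}[1]{\langle #1\rangle}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\face}{face}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\Spec}{Spec}
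\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Classifying torus actions]{Classifying torus actions via marked fansy divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Altmann, Hausen and S\"u\ss{} proved that every normal variety with an effective torus action comes from a divisorial fan. We turn this existence theorem into a classification, in arbitrary complexity. The gluing axioms are replaced by a numerical condition on curves. The glued varieties and their equivariant morphisms are described by ``marked fansy divisors'', which do not depend on an affine covering. Every complete variety has a unique minimal such description, and all others are pulled back from it. Without completeness, this last statement fails already in complexity two.
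\end{abstract}

\maketitle

\section{Introduction}

This paper takes up the theorem of Altmann, Hausen and S\"u\ss{}~\cite{AHS} that every normal variety $X$ with an effective action of a torus $T$ can be glued from a divisorial fan. Such a fan consists of proper polyhedral divisors (pp-divisors)
$$
\D\ =\ \sum_P \D_P\otimes P
$$
in the sense of~\cite{AH}, one for each chart of an invariant affine covering of $X$. The $\D_P$ are polyhedra in a rational vector space $N_\QQ$. The $P$ are the prime divisors of a variety $Y$, the \emph{base}, whose dimension is the complexity of the action.

Compared with the correspondence between toric varieties and fans, two things are missing. First, the theorem is not a classification: both the covering and the base are chosen, and very different fans define the same variety. Second, the axioms are hard to verify, as is pointed out in~\cite[Sec.~6]{AHS}. The face relation asks for suitable members of linear systems, and every intersection has to be tested for the pp-property. We settle both points in arbitrary complexity.

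An example shows what controls the gluing. Let $Y$ be the blow-up of the affine plane at the origin, with exceptional curve $C$ and strict transforms $P_1,P_2$ of the axes. The pp-divisors
$$
\D\ =\ \{0\}\otimes P_1+\{0\}\otimes P_2,
\qquad
\D'\ =\ \{1\}\otimes P_1+\{-1\}\otimes P_2
$$
both describe $\Af^2\times\KK^*$, and their coefficients form polyhedral complexes. Still, they do not glue. The reason is that $\D$ has degree zero on $C$, while the germs of $\D$ and $\D'$ agree at some points of $C$ and differ at others.

Accordingly, we call the germs of the faces $\face(\D,u)$ at the points of $Y$ the \emph{cells} of $\D$. If the evaluation $\D(u)$ has degree zero on a complete curve, we call the set of germs of $\face(\D,u)$ along that curve a \emph{mark}. Section~\ref{sec:cells} explains the geometric meaning of these notions. In Section~\ref{sec:glue}, we prove that finitely many pp-divisors glue to a variety if and only if their cells do not overlap and each of the divisors contains every mark that it meets (Theorem~\ref{thm:glue}). The intersections are then automatically pp-divisors and faces. For complete varieties, the condition on the cells is a finite polyhedral test, on any normal base (Theorem~\ref{thm:complete}).

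The cells and the marks make up the \emph{marked fansy divisor} of $X$ on $Y$. In Section~\ref{sec:fansy}, we show that it is independent of the covering and that, up to modifications of $Y$, it is a complete invariant of $X$ (Theorem~\ref{thm:class}). It also describes the equivariant morphisms (Theorem~\ref{thm:morph}).

Section~\ref{sec:base} removes the choice of the base. Call a complete curve in $Y$ \emph{neutral} if every cell at its generic point lies in a mark. A base is dominated by all other bases of $X$ if and only if it has no neutral curve, and such a base exists whenever $X$ is complete or, more generally, proper over a variety with a good quotient (Theorem~\ref{thm:base}). In particular, we obtain a bijection of isomorphism classes
$$
\left\{\begin{array}{c}\text{complete normal varieties}\\ \text{with an effective $T$-action}\end{array}\right\}
\ \longleftrightarrow\
\left\{\begin{array}{c}\text{complete marked fansy divisors}\\ \text{without neutral curves}\end{array}\right\}.
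$$
One would like to have a smallest base for every $X$. The last section shows that this is impossible: there is a counterexample of complexity two, and a smooth quasi-affine one of complexity three.

The closest earlier work is that of Ilten and S\"u\ss{}~\cite[Props.~1.1 and~1.6]{IS}. For $Y$ a curve, they gave a numerical face criterion and described complete varieties by marked fansy divisors; the name and the idea of marking are theirs. In that case no choice of a base arises. For affine $X$, our smallest base carries the minimal pp-divisor of~\cite[Sec.~8]{AH}. For projective $X$, it is the normalized Chow quotient, which is known to carry a divisorial fan, see~\cite{S1}. For general complete $X$, no ample bundle is available, and we construct the base by contracting curves. Mart\'inez-N\'u\~nez~\cite{MN2} extended the existence theorem of~\cite{AHS} to arbitrary fields and studied morphisms of divisorial fans. His criterion for two fans to define the same variety concerns complexity one and fails beyond it~\cite[Prop.~6.5, Rem.~6.6]{MN2}. As in~\cite{IS}, we keep the pp-property of the given charts as an axiom; it is not a numerical condition even on curves.

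\tableofcontents

\section{The affine case}\label{sec:affine}

In this section, we fix the notation and collect what is needed from~\cite{AH}.

We work over an algebraically closed field $\KK$. A prevariety is an integral scheme of finite type over $\KK$, and a variety is a separated prevariety. Points need not be closed, and curves are closed and irreducible. A \emph{modification} is a proper birational morphism of normal varieties. A variety is \emph{semicomplete} (\emph{semiprojective}) if it is proper (projective) over an affine variety. Valuations take values in $\QQ$ and vanish on $\KK^*$; the trivial one is allowed. We use the following standard facts.
\begin{itemize}
\item[(V1)] Every point of a variety is the center of a valuation.
\item[(V2)] A prevariety is separated if and only if each valuation has at most one center on it. A dominant morphism of varieties is proper if and only if each valuation with a center on the target has a center on the source.
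\item[(V3)] A $\QQ$-Cartier divisor $E$ on a normal variety is effective near a point $y$ if and only if $\mu(E)\ge0$ for all valuations $\mu$ with center $y$. In this case, $\mu(E)=0$ is equivalent to $y\notin\Supp E$.
\item[(R)] A modification $q\colon Z\to W$ has connected fibers. An open subset of $Z$ is a union of fibers if and only if it contains each contracted curve that it meets. A morphism from $Z$ to a variety factors through $q$ if and only if it contracts all curves contracted by $q$.
\end{itemize}
In (V3), the number $\mu(E)$ is defined by a local equation $f$ of a multiple of $E$. If $f$ has a pole through $y$, then (V1), applied to the point $(y,\infty)$ of the closure of its graph, gives a valuation with $\mu(f)<0$.

Let $N$ and $M$ be dual lattices and $T=\Spec\KK[M]$. A \emph{$T$-variety} is a normal variety with an effective $T$-action. Let $Y$ be a normal variety with function field $K$. We write $K[M]=\bigoplus_{u\in M}K\chi^u$, and $K(M)$ for its quotient field.

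A \emph{polyhedral divisor} $\D=\sum\D_P\otimes P$ on $Y$ consists of a non-empty open subset $\Loc(\D)\subseteq Y$, a pointed polyhedral cone $\sigma=\tail(\D)\subseteq N_\QQ$, and, for each prime divisor $P$ meeting $\Loc(\D)$, a non-empty polyhedron $\D_P\subseteq N_\QQ$ with tail cone $\sigma$. We require that almost all $\D_P$ equal $\sigma$, and that the evaluations
$$
\D(u)\ :=\ \sum_P\min\bangle{u,\D_P}\,P,\qquad u\in\sigma^\vee,
$$
are $\QQ$-Cartier on $\Loc(\D)$. The \emph{fiber polyhedron} at $y\in\Loc(\D)$ is $\D_y:=\sigma+\sum_{P\ni y}\D_P$. For a valuation $\mu$ of $K$ with center in $\Loc(\D)$, set
$$
\mu(\D)\ :=\ \{v\in N_\QQ;\ \bangle{u,v}\ge\mu(\D(u))\text{ for all }u\in\sigma^\vee\}.
$$
Outside the locus, $\D_P$, $\D_y$ and $\mu(\D)$ are defined to be empty. Note that $\ord_P(\D)=\D_P$.

\begin{lemma}\label{lem:weights}
Let $\mu$ have center $y$, and let $P_1,\dots,P_n$ be prime divisors through $y$. Then there is an $a\in\QQ_{>0}^n$ such that
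$$
\mu(\D)\ =\ \D_a\ :=\ \sigma+a_1\D_{P_1}+\dots+a_n\D_{P_n},
\qquad
\mu(\D(u))\ =\ \min\bangle{u,\mu(\D)}
$$
for every $\D$ with $y\in\Loc(\D)$ whose other coefficients through $y$ equal its tail cone $\sigma$. In particular, $\mu(\D)$ and $\D_y$ have the same normal fan.
\end{lemma}

\begin{proof}
Let $L\subseteq\QQ^n$ be the space of combinations of the $P_l$ that are $\QQ$-Cartier at $y$. By (V3), the linear form $\mu$ on $L$ lies in the interior of the dual cone of $L\cap\QQ^n_{\ge0}$. This dual cone is the image of the dual orthant under restriction to $L$. Thus, $\mu$ is the restriction of a linear form $a$ with positive coefficients, and $\mu(\D(u))=\min\bangle{u,\D_a}$.
\end{proof}

For a dominant morphism $\psi\colon Y'\to Y$ of normal varieties, the pull back $\psi^*\D$ has locus $\psi^{-1}(\Loc(\D))$ and coefficients $(\ord_P|_K)(\D)$. By the lemma, its evaluations are $\psi^*(\D(u))$. For $\ff\in\Hom(M,K^*)$, we write $\D+\dv(\ff)$ for the polyhedral divisor with evaluations $\D(u)+\dv(\ff(u))$.

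We call $\D$ a \emph{pp-divisor} if $\Loc(\D)$ is semicomplete, all $\D(u)$ are semiample, and $\D(u)$ is big for $u$ in the interior of $\sigma^\vee$. Here, big means that the sections of a multiple define a birational map. The geometric data of $\D$ are
$$
\CA:=\bigoplus_{u\in\sigma^\vee\cap M}\Of(\D(u))\chi^u,\qquad
A:=\Gamma(\Loc(\D),\CA)\subseteq K[M],
$$
$$
\Loc(\D)\ \stackrel{\pi}{\longleftarrow}\ \tX(\D):=\Spec_{\Loc(\D)}\CA\ \stackrel{r}{\longrightarrow}\ X(\D):=\Spec A .
$$
If $\psi$ is a modification, then $\D$ and $\psi^*\D$ have the same algebra $A$, and one is a pp-divisor if and only if the other is.

The function field of any $T$-variety $X$ can be identified equivariantly with $K(M)$, where $K=\KK(X)^T$. Two such identifications differ by a substitution $\chi^u\mapsto\ff(u)\chi^u$. We always fix one, and an equality of $T$-varieties is meant to induce the identity of $K(M)$.

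\begin{theorem}[{\cite[Thms.~3.1 and~3.4]{AH}; \cite{MN1} in positive characteristic}]\label{thm:AH}
\leavevmode
\begin{enumerate}
\item For a polyhedral divisor $\D$, the scheme $\tX(\D)$ is a $T$-variety with function field $K(M)$, and $\pi$ is a good quotient. If $\D$ is a pp-divisor, then $X(\D)$ is an affine $T$-variety, and $r$ is a modification.
\item Every affine $T$-variety equals $X(\D)$ for a pp-divisor with semiprojective locus.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:loci}
In~\cite{AH,AHS}, bases and loci are semiprojective, and in~\cite{AHS} the complement of a locus supports a semiample divisor. We relax this because of Example~\ref{ex:nonproj}. Part~(1) is not affected. Indeed, the first assertion is local on $Y$, and Chow's lemma reduces the statement on $X(\D)$ and the birationality of $r$ to semiprojective loci. By semiampleness, a power of each homogeneous local section of $\CA$ lies in the $\Of_Y$-span of $A$. Hence $\tX(\D)$ is finite over $X(\D)\times_{\Spec A_0}\Loc(\D)$, and $r$ is proper.

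The locus of a pp-divisor is still the complement of the prime divisors with empty coefficient. For if $y$ lies on none of these, then $A_0\subseteq\Of_{Y,y}$ by normality. So a valuation with center $y$ has a center on $\Spec A_0$, and hence on $\Loc(\D)$.
\end{remark}

\section{Cells and marks}\label{sec:cells}

The faces of a cone correspond to the invariant subvarieties of an affine toric variety. In this section, we set up the analogous dictionary for $\tX(\D)$ and extend it to the curves contracted by $r$.

Let $\D$ be a polyhedral divisor with tail cone $\sigma$, and let $u\in\sigma^\vee$. Write $\face(\D_P,u)$ for the face of $\D_P$ on which $u$ is minimal, and $\face(\D,u):=\sum\face(\D_P,u)\otimes P$. This is a polyhedral divisor with tail cone $\sigma\cap u^\perp$, because
\begin{equation}\label{eq:face}
\face(\D,u)(w)\ =\ \D(w+ku)-\D(ku)\qquad\text{for }k\gg0,
\end{equation}
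as one checks coefficientwise; see~\cite[Lemma~3.2]{AHS}.

\begin{definition}
\leavevmode
\begin{enumerate}
\item A \emph{cell at} $y\in Y$ is the germ at $y$ of a polyhedral divisor whose locus contains $y$. So it consists of $y$, a tail cone, and the coefficients of the prime divisors through $y$.
\item The \emph{cells of} $\D$ are the germs of the divisors $\face(\D,u)$, where $u\in\sigma^\vee$, at the points of $\Loc(\D)$.
\item Let $\D$ be a pp-divisor, let $C\subseteq\Loc(\D)$ be a complete curve, and let $u\in\sigma^\vee$ satisfy $\D(u)\cdot C=0$. The set of germs of $\face(\D,u)$ at all points of $C$ is called a \emph{mark of $\D$ over $C$}.
\end{enumerate}
\end{definition}

For a cell $\delta$ at $y$, its faces and the polyhedra $\delta_y$, $\delta_a$ and $\mu(\delta)$, for $\mu$ with center $y$, are defined by means of a representative. By (V3), the $\mu(\delta)$ together determine $\delta$. The normal fan of a Minkowski sum is the common refinement of those of the summands. Therefore, each of the maps $\delta\mapsto\delta_y$, $\delta\mapsto\delta_a$ and $\delta\mapsto\mu(\delta)$ is a bijection from the cells of $\D$ at $y$ to the faces of $\D_y$, $\D_a$ and $\mu(\D)$, respectively. The three faces have the same normal cone $\lambda(\delta)\subseteq\sigma^\vee$, and $\delta$ is the germ of $\face(\D,u)$ precisely for $u\in\relint\lambda(\delta)$.

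We use valuations as in~\cite[Sec.~7]{AHS}. A valuation $\nu$ of $K(M)$ has \emph{type} $(\mu,v)$ if $\mu=\nu|_K$ and $\nu(\chi^u)=\bangle{u,v}$, where $v\in N_\QQ$. Every type is realized by
$$
\textstyle\nu_{\mu,v}\bigl(\sum f_u\chi^u\bigr)\ :=\ \min_u\bigl(\mu(f_u)+\bangle{u,v}\bigr).
$$
For a homogeneous local section $s=f\chi^u$ of $\CA$, put $Z(s):=\Supp(\dv(f)+\D(u))$. The next statement combines the orbit description of~\cite[Sec.~7]{AH} with the lemma on centers in~\cite[Sec.~7]{AHS}.

\begin{proposition}\label{prop:points}
To each point $z\in\tX(\D)$ one can assign a cell $\delta(z)$ of $\D$ at $\pi(z)$ such that the following holds.
\begin{enumerate}
\item A homogeneous section $s$ of degree $u$, defined near $\pi(z)$, is non-zero at $z$ if and only if $u\in\lambda(\delta(z))$ and $\pi(z)\notin Z(s)$.
\item A valuation of type $(\mu,v)$ has a center $z$ on $\tX(\D)$ if and only if $v\in\mu(\D)$. In this case, $v\in\relint\mu(\delta(z))$.
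\item Let $\delta$ be a cell of $\D$ at $y$. All $\nu_{\mu,v}$ with $\mu$ centered at $y$ and $v\in\relint\mu(\delta)$ have the same center $z_\delta$. If $\delta(z)=\delta$, then the closure of $z_\delta$ is the smallest invariant closed set containing $z$.
\item For a representative $\delta|_V$ of $\delta$ on a small neighbourhood $V$ of $y$, the variety $\tX(\delta|_V)$ is open in $\tX(\D)$. It contains a point $z$ over $y$ if and only if $\delta(z)$ is a face of $\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
A valuation $\nu$ of type $(\mu,v)$ has a center on $\tX(\D)$ if and only if $\mu$ has a center $y\in\Loc(\D)$ and $\nu(s)\ge0$ for all homogeneous $s=f\chi^u\in\CA_y$. We have
$$
\nu(s)\ =\ \mu\bigl(\dv(f)+\D(u)\bigr)+\bigl(\bangle{u,v}-\min\bangle{u,\mu(\D)}\bigr).
$$
The first summand is non-negative, and it vanishes exactly if $y\notin Z(s)$. Every $u\in\sigma^\vee$ has a positive multiple admitting such an $s$. This proves the first part of~(2).

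Given $z$, choose $\nu$ with center $z$, and let $\delta(z)$ be the cell with $v\in\relint\mu(\delta(z))$. Then the formula yields~(1). It follows that $\lambda(\delta(z))$, and hence $\delta(z)$, is independent of $\nu$, which completes~(2). Invariant closed sets are defined by homogeneous ideals, and the center of $\nu_{\mu,v}$ is a homogeneous prime ideal. So (1) implies~(3).

For (4), choose $u\in\relint\lambda(\delta)$ and a section $s$ of degree $u$ over $V$ with $Z(s)=\emptyset$. By~\eqref{eq:face}, the sheaf of algebras of $\delta|_V$ is the localization of $\CA|_V$ by $s$. Now apply~(1).
\end{proof}

For a curve $\Gamma\subseteq\tX(\D)$, we write $\delta(\Gamma):=\{\delta(z);\ z\in\Gamma\}$. The following is a version for curves of the comparison of orbits in~\cite[Thm.~10.1]{AH}.

\begin{proposition}\label{prop:curves}
The marks of a pp-divisor $\D$ are precisely the sets $\delta(\Gamma)$, where $\Gamma\subseteq\tX(\D)$ is a complete curve. Moreover, $\D(u)\cdot\pi(\Gamma)=0$ holds for all $z\in\Gamma$ and $u\in\lambda(\delta(z))$.
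\end{proposition}

\begin{proof}
For $x\in X(\D)$, let $\omega(x)$ be the cone generated by the degrees of the homogeneous $s\in A$ with $s(x)\ne0$. Proposition~\ref{prop:points}(1) and semiampleness give
\begin{equation}\label{eq:cone}
\omega(r(z))\ =\ \lambda(\delta(z)).
\end{equation}

Let $\Gamma$ be a complete curve. Since $X(\D)$ and $\pi$ are affine, $r(\Gamma)$ is a point $x$, and $C:=\pi(\Gamma)$ is a complete curve. Each $u\in\omega(x)$ has a positive multiple that is the degree of some $s\in A$ with $s(x)\ne0$. Then $Z(s)$ does not meet $C$, and so $\D(u)\cdot C=0$. For $u\in\relint\omega(x)$, equation~\eqref{eq:cone} shows that $\delta(\Gamma)$ is the mark defined by $C$ and $u$.

Conversely, suppose that $\D(u)\cdot C=0$. Let $\delta$ be the germ of $\face(\D,u)$ at the generic point of $C$, let $\widetilde W$ be the closure of $z_\delta$, and set $W:=r(\widetilde W)$. We claim that every invariant rational function on the affine variety $W$ is constant. Such a function is the restriction of a quotient $s'/s$, where $s,s'\in A$ have a common degree $w\in\lambda(\delta)$ and $s(z_\delta)\ne0$. As $u\in\relint\lambda(\delta)$, we have $ku-w\in\lambda(\delta)$ for $k\gg0$. So, after raising $s$ and $s'$ to a power and multiplying both by an element of $A$ that is non-zero at $z_\delta$, we may assume that $w$ is a multiple of $u$. Then $Z(s)$ supports an effective $\QQ$-Cartier divisor of degree zero on $C$, and it does not contain $C$. Hence it is disjoint from $C$. Thus, $s'/s\in K$ is regular along the complete curve $C$, and so it is constant on $C$. This proves the claim.

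By Rosenlicht's theorem, $W$ has an open orbit $T\cdot x$. The $T$-translates of the complete set $\widetilde W\cap r^{-1}(x)$ are dense in $\widetilde W$. Therefore, this set contains a curve $\Gamma$ with $\pi(\Gamma)=C$. Since $\omega(x)=\omega(r(z_\delta))=\lambda(\delta)$, the first part shows that $\delta(\Gamma)$ is the given mark.
\end{proof}

Finally, we need~\cite[Prop.~4.3]{AHS}. We include a proof that covers our loci.

\begin{proposition}\label{prop:open}
Let $\D$ be a pp-divisor on $Y$. Every non-empty invariant affine open subset $U\subseteq X(\D)$ equals $X(\D')$ for a pp-divisor $\D'$ on $Y$.
\end{proposition}

\begin{proof}
Write $U=X(\E)$ with a pp-divisor $\E$ having some locus $Y'$. The set $V:=\pi(r^{-1}(U))$ is open: it is the union of the sets $\Loc(\D)\setminus Z(s)$, where $s\in A$ is homogeneous and vanishes outside $U$. By Proposition~\ref{prop:points}, we have $\mu(\E)\subseteq\mu(\D)$, and for $\mu$ with center $y\in\Loc(\D)$,
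$$
\mu(\E)\ =\ \bigcup\,\{\relint\mu(\delta);\ \delta\text{ a cell of $\D$ at $y$ with }r(z_\delta)\in U\}.
$$
In particular, the same valuations have centers on $Y'$ and on $V$. Passing to the normalized closure of the graph, we may thus assume that there is a modification $\psi\colon Y'\to V$.

A non-empty closed convex union of relatively open faces of a polyhedron is a face. So, for $y\in V$, there is a largest cell $\delta$ in the above union, and $\mu(\E)=\mu(\delta)$ for all $\mu$ with center $y$. By (V3), the germ of $\E$ at every point of $\psi^{-1}(y)$ is the pull back of $\delta$. The strict transform of each prime divisor through $y$ meets $\psi^{-1}(y)$. Hence the push forward $\D':=\psi_*\E$ has the germ $\delta$ at $y$. It follows that $\D'$ is a polyhedral divisor with $\psi^*\D'=\E$, as required.
\end{proof}

\section{Gluing}\label{sec:glue}

Finitely many cones generate a fan if and only if their distinct faces have disjoint relative interiors. In this section, we show that pp-divisors need exactly one further condition.

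\begin{definition}\label{def:system}
A \emph{system} on a normal variety $Y$ is a finite set $\CS$ of pp-divisors whose loci cover $Y$. Its cells and marks are those of its members. We call $\CS$
\begin{enumerate}
\item \emph{separated} if $\relint\mu(\delta)\cap\relint\mu(\delta')=\emptyset$ for any two distinct cells $\delta,\delta'$ of $\CS$ at a point $y$ and any valuation $\mu$ with center $y$;
\item \emph{compatible} if, for all $\D,\D'\in\CS$, every mark of $\D$ that contains a cell of $\D'$ consists of cells of $\D'$;
\item \emph{admissible} if it is separated and compatible.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:glue}
Let $\CS$ be a system on $Y$. The varieties $X(\D)$, where $\D\in\CS$, form an open covering of a $T$-variety $X=X(\CS)$ if and only if $\CS$ is admissible. In this case, the following holds.
\begin{enumerate}
\item The coefficientwise intersection of any members of $\CS$ is a pp-divisor, and it describes the intersection of the corresponding charts.
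\item Let $\tX$ be the normalized closure of the graph of $X\dashrightarrow Y$, with projections $r\colon\tX\to X$ and $\pi\colon\tX\to Y$. Then $r^{-1}(X(\D))=\tX(\D)$ for all $\D\in\CS$.
\item The cell $\delta(z)$ of a point $z\in\tX$ does not depend on the chart. The cells of $\CS$ are the $\delta(z)$, and its marks are the $\delta(\Gamma)$, where $\Gamma$ is a curve contracted by~$r$.
\end{enumerate}
\end{theorem}

By~\cite[Prop.~3.4]{AHS}, the face relation of~\cite{AHS} means that the associated morphism is an open embedding. So, with the convention of Remark~\ref{rem:loci}, the admissible systems are the generating sets of separated divisorial fans. For the face relation itself, we obtain the following extension of the criterion in~\cite[Prop.~1.1]{IS}.

\begin{corollary}\label{cor:face}
Let $\D',\D$ be pp-divisors on $Y$ with $\tail(\D')\subseteq\tail(\D)$ and $\D'_P\subseteq\D_P$ for all $P$. Then $X(\D')\to X(\D)$ is an open embedding if and only if
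\begin{enumerate}
\item $\D'_y$ is a face of $\D_y$ for every $y\in\Loc(\D')$, and
\item whenever $\D(u)\cdot C=0$ for a complete curve $C\subseteq\Loc(\D)$, the inclusion $\face(\D_y,u)\subseteq\D'_y$ holds for all $y\in C$ or for none.
\end{enumerate}
\end{corollary}

To prepare the proofs, we glue the $\tX(\D)$ of an arbitrary system. For $\D,\D'\in\CS$, consider the points of $\tX(\D)$ whose local ring, as a subring of $K(M)$, is also a local ring of $\tX(\D')$. They form the largest open subset on which $\tX(\D)\dashrightarrow\tX(\D')$ is an open embedding, and this subset is invariant. Identifying points with equal local rings thus gives a prevariety $\tX(\CS)$ with a $T$-action and a morphism to $Y$.

\begin{lemma}\label{lem:tilde}
The cell $\delta(z)$ of $z\in\tX(\CS)$ is independent of the chart, and $z\in\tX(\D)$ holds if and only if $\delta(z)$ is a cell of $\D$. The centers on $\tX(\CS)$ of a valuation of type $(\mu,v)$ correspond bijectively to the cells $\delta$ of $\CS$ at the center of $\mu$ with $v\in\relint\mu(\delta)$. In particular, $\tX(\CS)$ is separated if and only if $\CS$ is.
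\end{lemma}

\begin{proof}
Let $z$ have cells $\delta$ and $\delta'$ in two charts. Then $z_\delta=z_{\delta'}$ by Proposition~\ref{prop:points}(3). For $\mu$ with center $\pi(z)$, both $\relint\mu(\delta)$ and $\relint\mu(\delta')$ consist of those $v$ for which $\nu_{\mu,v}$ has center $z_\delta$. Hence $\delta=\delta'$. Conversely, if $\delta(z)$ is a cell of $\D$, then Proposition~\ref{prop:points}(4) provides a neighbourhood of $z$ that is open in $\tX(\D)$.

By Proposition~\ref{prop:points}(2), the map $z\mapsto\delta(z)$ sends the centers onto the cells in question. Two centers with the same cell lie in a common chart, so they coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glue}]
Write $\CS=\{\D^i\}$, and denote the associated modifications by $r_i\colon\tX_i\to X_i$.

Let $\CS$ be admissible. By Proposition~\ref{prop:curves} and Lemma~\ref{lem:tilde}, compatibility says that each complete curve in $\tX_i$ meeting $\tX_j$ lies in $\tX_j$. By (R), the set $\tX_i\cap\tX_j$ is the inverse image of an open subset $X_{ij}\subseteq X_i$. As $X_j$ is affine, $r_j$ contracts all complete curves, and so it induces a morphism $X_{ij}\to X_{ji}$. This morphism is the identity on $K(M)$. By symmetry, it is an isomorphism, and it maps
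$$
X_{ij}\cap X_{ik}\ =\ r_i(\tX_i\cap\tX_j\cap\tX_k)
$$
onto $X_{ji}\cap X_{jk}$. Hence the $X_i$ glue to a prevariety $X$, and the $r_i$ glue to a proper surjection $r\colon\tX(\CS)\to X$. The diagonal of $X$ is the image of the closed diagonal of $\tX(\CS)$ under $r\times r$. So $X$ is separated.

Conversely, let the $X_i$ cover a variety $X$. The morphism $\tX_i\to X_i\times Y$ is proper and has affine fibers, so it is finite. It is birational onto the closure of the graph, which proves~(2). Since $\tX$ is separated, its points are determined by their local rings. Thus, $\tX=\tX(\CS)$, and $\CS$ is separated. Assertion~(3) follows from Lemma~\ref{lem:tilde} and Proposition~\ref{prop:curves}. A contracted curve that meets $\tX_j=r^{-1}(X_j)$ is contained in it, so $\CS$ is compatible.

Finally, an intersection $\bigcap_{i\in I}X_i$ is affine. By Proposition~\ref{prop:open}, it equals $X(\D')$ for a pp-divisor $\D'$ on $Y$. Proposition~\ref{prop:points}(2) gives $\mu(\D')=\bigcap_{i\in I}\mu(\D^i)$ for all $\mu$. Taking $\mu=\ord_P$ and the trivial valuation, we obtain~(1).
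\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:face}]
Suppose that $\D'_y=\face(\D_y,u)$. Comparing the values of $u$ on the Minkowski summands gives $\D'_P\subseteq\face(\D_P,u)$ for all $P\ni y$. Since the sums agree, so do the summands. Hence (1) says that all cells of $\D'$ are cells of $\D$.

If (1) holds, then the system $\{\D,\D'\}$ on $\Loc(\D)$ is separated, and (2) expresses its compatibility. The glued variety is the image of $\tX(\D)\supseteq\tX(\D')$, so it is $X(\D)$. The converse follows from the theorem applied to $X=X(\D)$.
\end{proof}

\section{Separateness and completeness}\label{sec:complete}

Like the criteria of~\cite[Thm.~7.5]{AHS}, our notion of separateness involves all valuations. In this section, we reduce it to finitely many polyhedral conditions.

The \emph{support} of a system $\CS$ consists of the finitely many prime divisors $P$ with $\D_P\ne\tail(\D)$ for some $\D\in\CS$. We call $\CS$ \emph{complete at} $y$ if the sets $\relint\delta_y$, indexed by the cells $\delta$ of $\CS$ at $y$, form a partition of $N_\QQ$. This depends only on which divisors of the support contain $y$.

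\begin{theorem}\label{thm:complete}
A system $\CS$ on a normal variety $Y$ defines a complete $T$-variety if and only if $Y$ is complete, and $\CS$ is compatible and complete at every closed point.
\end{theorem}

For divisorial fans, completeness is stated in this pointwise form, without proof, in~\cite[Sec.~1]{IS}. The passage to valuations rests on the following lemma. Its proof is the wall crossing argument familiar from the recognition of triangulations, see~\cite{DRS}.

\begin{lemma}\label{lem:partition}
Let $P_1,\dots,P_n$ be the divisors of the support through $y$, and let $\delta$ run through the cells of $\CS$ at $y$. If the sets $\relint\delta_a$ form a partition of $N_\QQ$ for one $a\in\QQ^n_{>0}$, then the sets $\relint\delta_b$ do so for every $b\in\QQ_{>0}^n$.
\end{lemma}

\begin{proof}
Call a cell $\varepsilon$ full if $\varepsilon_b$ has full dimension. If $\delta$ is a face of $\varepsilon$, then the tangent cone of $\varepsilon_b$ along $\delta_b$ is dual to the normal cone. Neither fullness nor this cone depends on $b$. So the assumption on $a$ gives, for every $b$:
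\begin{itemize}
\item[$(*)$] The tangent cones along $\delta_b$ of the full $\varepsilon_b$, where $\delta$ is a face of $\varepsilon$, cover $N_\QQ$ and have disjoint interiors.
\end{itemize}

Consider the hyperplanes spanned by the facets of the full $\varepsilon_b$. For $v$ outside these hyperplanes, let $m_b(v)$ be the number of full cells with $v\in\varepsilon_b$. By $(*)$, each cell of codimension one is a facet of exactly two full cells, and these lie on opposite sides. Hence $m_b$ does not change when $v$ crosses a hyperplane at a general point, and so $m_b$ is constant. For general $w$ and $t\gg0$, we have $tw\in\varepsilon_b$ if and only if $w\in\tail(\varepsilon)$. This gives $m_b=m_a=1$.

In particular, the closed sets $\varepsilon_b$ cover $N_\QQ$, and so do the relative interiors of their faces. Suppose that $v\in\relint\delta_b\cap\relint\delta'_b$. By $(*)$, a general point near $v$ lies in $\varepsilon_b\cap\varepsilon'_b$ for full cells $\varepsilon$ and $\varepsilon'$ having $\delta$ and $\delta'$, respectively, as a face. From $m_b=1$, we infer $\varepsilon=\varepsilon'$, and then $\delta=\delta'$.
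\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
By Theorem~\ref{thm:glue}, the system defines a complete variety if and only if it is compatible and $\tX(\CS)$ is a complete variety. By (V2) and Lemma~\ref{lem:tilde}, the latter means that $Y$ is complete and that, for each $\mu$, the sets $\relint\mu(\delta)$ form a partition of $N_\QQ$. By Lemmas~\ref{lem:weights} and~\ref{lem:partition}, this holds for $\mu$ if and only if $\CS$ is complete at the center $y$ of $\mu$. Finally, a general closed point in the closure of $y$ lies on the same divisors of the support as $y$.
\end{proof}

\begin{remark}
Without completeness, there is a finite test on an alteration. By~\cite[Thm.~4.1]{dJ}, there is a proper, surjective, generically finite $\psi\colon Y'\to Y$ with $Y'$ smooth, such that the inverse image of the support has simple normal crossings. If $y'$ lies on $n$ of its components, assign to each cell $\delta$ of $\CS$ at $\psi(y')$ the relatively open Cayley cone
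$$
\{(v,a)\in N_\QQ\times\QQ_{>0}^n;\ v\in\relint(\psi^*\delta)_a\}.
$$
Then $\CS$ is separated if and only if, for each $y'$, distinct cells have disjoint cones. Indeed, every valuation with center on $Y$ extends to one with center on $Y'$, and every $a$ comes from a monomial valuation with center $y'$. Only finitely many configurations of cones occur.
\end{remark}

\section{Marked fansy divisors}\label{sec:fansy}

A toric variety has only finitely many invariant affine charts, and its fan lists all of them. In positive complexity, a covering has to be chosen. We now discard this choice and keep only the cells and the marks.

\begin{definition}\label{def:fansy}
A \emph{marked fansy divisor} on a normal variety $Y$ is a set $\Xi$ of cells, at least one at each point, together with a family of non-empty subsets, called marks, subject to two conditions.
\begin{enumerate}
\item The cells satisfy Condition~\ref{def:system}(1).
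\item The set $\Xi$ is covered by finitely many charts. Here, a \emph{chart} is a pp-divisor $\D$ whose cells lie in $\Xi$, and whose marks are exactly those marks of $\Xi$ that contain a cell of $\D$.
\end{enumerate}
It is \emph{complete} if $Y$ is complete and, at every closed point $y$, the sets $\relint\delta_y$ form a partition of $N_\QQ$.
\end{definition}

By Theorem~\ref{thm:glue}, the cells and marks of an admissible system form a marked fansy divisor $\Xi(\CS)$. Conversely, finitely many charts covering $\Xi$ form an admissible system with $\Xi(\CS)=\Xi$. In the complete case, Condition~(1) is automatic by Section~\ref{sec:complete}. If $Y$ is a point, then $\Xi$ is a fan. If $Y$ is a curve and $\Xi$ is complete, then the cells at the generic point are the cones of the tail fan, and those lying in a mark are the marked cones of~\cite{IS}.

\begin{theorem}\label{thm:class}
\leavevmode
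\begin{enumerate}
\item Admissible systems $\CS,\CS'$ on $Y$ satisfy $X(\CS)=X(\CS')$ if and only if $\Xi(\CS)=\Xi(\CS')$. Thus, each marked fansy divisor $\Xi$ defines a $T$-variety $X(\Xi)$, and it has a well defined pull back under modifications of $Y$.
\item Every $T$-variety is of the form $X(\Xi)$.
\item Let $\Xi$ and $\Xi'$ live on $Y$ and $Y'$. Then $X(\Xi)$ and $X(\Xi')$ are $T$-equivariantly isomorphic if and only if there are modifications $\psi\colon Y''\to Y$ and $\psi'\colon Y''\to Y'$ and an $\ff\in\Hom(M,\KK(Y'')^*)$ with
$$\psi^*\Xi\ =\ (\psi')^*\Xi'+\dv(\ff).$$
\end{enumerate}
\end{theorem}

\begin{proof}
If $X(\CS)=X(\CS')$, then $\CS\cup\CS'$ is admissible as well, and Theorem~\ref{thm:glue}(3) shows that all three systems have the same cells and marks. Conversely, let $\Xi(\CS)=\Xi(\CS')$. Lemma~\ref{lem:tilde}, applied to $\CS\cup\CS'$, gives $\tX(\CS)=\tX(\CS')$. A complete curve $\Gamma$ in this variety is contracted in $X(\CS)$ if and only if $\delta(\Gamma)$ is a mark: if it is a mark of $\D$, then $\Gamma\subseteq\tX(\D)$. The same holds for $\CS'$, and (R) yields $X(\CS)=X(\CS')$. For a modification $\psi$, the system $\psi^*\CS$ describes the same charts as $\CS$. So it is admissible, and $\Xi(\psi^*\CS)$ depends only on $\Xi(\CS)$.

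Assertion (2) is obtained as in~\cite[Thm.~5.6]{AHS}. By Sumihiro's theorem~\cite{Su}, a $T$-variety has a finite invariant affine covering. Describe the charts by Theorem~\ref{thm:AH}, pull the pp-divisors back to a normal projective variety dominating projective closures of all loci, and let $Y$ be the union of the new loci. By Theorem~\ref{thm:glue}, the resulting system is admissible.

In (3), the condition is clearly sufficient. Given an isomorphism, we may identify the fields of invariants and add a divisor $\dv(\ff)$ so as to achieve $X(\Xi)=X(\Xi')=:X$. A valuation $\mu$ has a center on $Y$ if and only if some $\nu_{\mu,v}$ has a center on $X$, and likewise for $Y'$. So the normalized closure $Y''$ of the graph of $Y\dashrightarrow Y'$ is proper over both. Now apply~(1) on $Y''$.
\end{proof}

We turn to morphisms. Let $\Xi'$ and $\Xi$ be marked fansy divisors on $Y'$ and $Y$, with lattices $N'$ and $N$. As in~\cite[Sec.~8]{AH}, consider triples $(\psi,F,\ff)$ consisting of a dominant morphism $\psi\colon Y'\to Y$, a homomorphism $F\colon N'\to N$, and an $\ff\in\Hom(M,(K')^*)$. Such a triple defines
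$$
\Phi\colon K[M]\to K'[M'],\qquad f\chi^u\mapsto\psi^*(f)\,\ff(u)\,\chi^{F^*u},
$$
and hence an equivariant rational map $\varphi\colon X(\Xi')\dashrightarrow X(\Xi)$. We say that a cell $\delta'$ at $y'$ \emph{maps into} a cell $\delta$ at $\psi(y')$ if $F(\tail\delta')\subseteq\tail\delta$ and, near $y'$,
$$
\psi^*\delta(u)\ \le\ \delta'(F^*u)+\dv(\ff(u))\qquad\text{for all }u\in(\tail\delta)^\vee\cap M.
$$
Call an equivariant morphism \emph{non-degenerate} if its image meets every non-empty invariant open set. This covers all dominant and all toric morphisms.

\begin{theorem}\label{thm:morph}
The map $\varphi$ is a morphism if and only if the following holds.
\begin{enumerate}
\item Each cell of $\Xi'$ maps into a cell of $\Xi$. There is then a smallest such cell, called its image.
\item The image of each mark of $\Xi'$ is a mark or a single cell.
\end{enumerate}
Every non-degenerate equivariant morphism $X(\Xi')\to X(\Xi)$ arises in this way after a modification of $Y'$.
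\end{theorem}

\begin{proof}
Let $\widetilde\varphi\colon\tX'\dashrightarrow\tX$ be the map defined by $\Phi$. If $\delta'$ maps into $\delta$, then $\Phi$ gives a morphism $\tX(\delta'|_{V'})\to\tX(\delta|_V)$ for suitable neighbourhoods. By Proposition~\ref{prop:points}(4), the map $\widetilde\varphi$ is then defined at each $z'$ with cell $\delta'$, and the cell of $\widetilde\varphi(z')$ is a face of $\delta$.

Conversely, let $\widetilde\varphi$ be a morphism, and let $\delta'$ and $\delta$ be the cells of $z'$ and $\widetilde\varphi(z')$. For every small $V$, the inverse image of $\tX(\delta|_V)$ is invariant and open, so it contains $z_{\delta'}$. Hence each $\nu_{\mu',v'}$ with center $z_{\delta'}$ is non-negative on the images under $\Phi$ of the local sections belonging to $\delta$. This means
$$
\mu'(\psi^*\delta(u))\ \le\ \bangle{F^*u,v'}+\mu'(\ff(u)).
$$
Taking the infimum over $v'$ and using (V3), we see that $\delta'$ maps into $\delta$. So (1) holds if and only if $\widetilde\varphi$ is a morphism, and then the image of $\delta(z')$ is $\delta(\widetilde\varphi(z'))$.

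Assume (1) and (2), and let $\Gamma$ be a curve contracted by $r'$. All cells of $\widetilde\varphi(\Gamma)$ belong to one chart $\D$. So $r\widetilde\varphi$ maps $\Gamma$ to the affine variety $X(\D)$, and hence to a point. By (R), the map $\varphi$ is a morphism. Conversely, if $\varphi$ is a morphism, then so is $\widetilde\varphi$, because $\tX\to X(\Xi)\times Y$ is finite and $\tX'$ is normal. Then $\widetilde\varphi(\Gamma)$ is a point or a curve contracted by $r$, which gives~(2).

Finally, $K[M]$ is the ring of rational functions that are regular on some non-empty invariant open set. So a non-degenerate morphism induces a graded map $K[M]\to K'[M']$, that is, a triple in which $\psi$ is a dominant rational map. If $\mu'$ has a center on $Y'$, then some $\nu_{\mu',v'}$ has a center on $X(\Xi')$. Its image lies in a chart $X(\D)$. Thus, $\mu'|_K$ is non-negative on $\Gamma(\Loc(\D),\Of)$ and has a center on $Y$. By (V2), the normalized closure of the graph of $\psi$ is a modification of $Y'$.
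\end{proof}

\section{The smallest base}\label{sec:base}

The only choice left is that of $Y$. By a \emph{base} of a $T$-variety $X$, we mean a normal variety with function field $K$ that carries a marked fansy divisor defining $X$. By Theorem~\ref{thm:class} and its proof, this divisor is unique, every modification of a base is a base, and any two bases have a common modification.

\begin{definition}
\leavevmode
\begin{enumerate}
\item A base $Y_0$ of $X$ is the \emph{smallest base} if, for every base $Y$, the birational map $Y\dashrightarrow Y_0$ is a morphism.
\item A complete curve in a base is \emph{neutral} if every cell at its generic point lies in a mark.
\end{enumerate}
\end{definition}

A smallest base is unique. The morphisms $Y\to Y_0$ are modifications, and all marked fansy divisors of $X$ are pulled back from the one on $Y_0$.

\begin{theorem}\label{thm:base}
Let $X$ be a $T$-variety.
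\begin{enumerate}
\item A base of $X$ is the smallest base if and only if it contains no neutral curve.
\item Suppose that, for some base $Y$, the morphism $\pi\colon\tX\to Y$ maps invariant closed sets to closed sets. Then $X$ has a smallest base, and it arises from $Y$ by contracting exactly the neutral curves.
\item The assumption of (2) holds for every base if $X$ has a proper equivariant morphism to a variety admitting a good quotient by $T$. In particular, it holds if $X$ is complete.
\end{enumerate}
\end{theorem}

An isomorphism from $(Y',\Xi')$ to $(Y,\Xi)$ is a pair consisting of an isomorphism $\psi\colon Y'\to Y$ and an $\ff$ with $\psi^*\Xi=\Xi'+\dv(\ff)$.

\begin{corollary}\label{cor:complete}
The assignment $\Xi\mapsto X(\Xi)$ induces a bijection from the isomorphism classes of complete marked fansy divisors without neutral curves to those of complete $T$-varieties. For such a $\Xi$ on $Y$, the $T$-equivariant automorphisms fit into an exact sequence
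$$
1\ \to\ T\ \to\ \Aut^T(X(\Xi))\ \to\ \Aut(Y,[\Xi])\ \to\ 1,
$$
where $\Aut(Y,[\Xi])$ consists of the $\psi\in\Aut(Y)$ with $\psi^*\Xi=\Xi+\dv(\ff)$ for some $\ff$.
\end{corollary}

For sequences of this kind in complexity one, see~\cite[Prop.~2.7]{S2} and~\cite{LT}. The proofs need two lemmas.

\begin{lemma}\label{lem:neutral}
Let $\CS$ be an admissible system on $Y$.
\begin{enumerate}
\item A complete curve $C\subseteq Y$ is neutral if and only if every $\D\in\CS$ whose locus meets $C$ satisfies $C\subseteq\Loc(\D)$ and $\D(u)\cdot C=0$ for all $u$. In this case, each cell at any point of $C$ lies in a mark over $C$.
\item Let $\psi\colon Y'\to Y$ be a modification. A complete curve in $Y'$ is neutral if and only if its image is a point or a neutral curve.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be neutral and meet $\Loc(\D)$, and let $\delta$ be the germ of $\face(\D,u)$ at its generic point. By Theorem~\ref{thm:glue}, we have $\delta\in\delta(\Gamma)$ for a curve $\Gamma$ contracted by $r$. This curve meets $\tX(\D)$, so it lies in $\tX(\D)$, and $\pi(\Gamma)=C$. Thus, $C\subseteq\Loc(\D)$, and Proposition~\ref{prop:curves} gives $\D(u)\cdot C=0$. The rest of (1) holds by the definition of marks. Assertion~(2) follows from~(1), applied to $\CS$ and $\psi^*\CS$, and the projection formula.
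\end{proof}

The second lemma produces the minimal pp-divisors of~\cite[Def.~8.7]{AH}.

\begin{lemma}\label{lem:minimal}
For every pp-divisor $\D$, there is a modification $q\colon\Loc(\D)\to Z$ onto a semiprojective variety that contracts exactly the complete curves on which all $\D(u)$ have degree zero. Moreover, $\D=q^*\E$ for a pp-divisor $\E$ on $Z$.
\end{lemma}

\begin{proof}
Subdivide $\sigma^\vee$ into finitely many polyhedral cones on which $\D$ is linear. Let $u_1,\dots,u_m$ comprise generators of these cones and an interior point of $\sigma^\vee$. Then $L:=\sum\D(u_l)$ is semiample and big. It has degree zero on a complete curve if and only if all $\D(u)$ do. A suitable multiple of $L$ defines a proper morphism $\Loc(\D)\to\Spec A_0\times\PP^k$, and we take its Stein factorization for $q$. By (R), the morphism given by a base point free multiple of $\D(u)$ factors through $q$. So $\D(u)$ is the pull back of a $\QQ$-Cartier divisor, which must be $q_*\D(u)$. Thus, $\E:=q_*\D$ is as wanted.
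\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
For a base $Y$ with an admissible system $\{\D^i\}$, we use the following notation. Put $Y_i:=\Loc(\D^i)$, and let $q_i\colon Y_i\to Z_i$ and $\E^i$ be as in Lemma~\ref{lem:minimal}. For a non-empty set $I$ of indices, $Y_I:=\bigcap_{i\in I}Y_i$ is closed in $\prod_{i\in I}Y_i$. So $Y_I\to\prod_{i\in I}Z_i$ is proper, and its Stein factorization is a modification $q_I\colon Y_I\to Z_I$. Observe that a normal variety with function field $K$ is a base as soon as it is covered by open subsets that are modifications of the $Z_i$, one for each $i$: pull back the $\E^i$ and apply Theorem~\ref{thm:glue}.

\smallskip
We prove (1). Let $Y_0$ have no neutral curve, let $Y$ be another base, and let $Y''$ be a common modification. By Lemma~\ref{lem:neutral}(2), each curve contracted by $Y''\to Y$ is neutral, and is therefore contracted by $Y''\to Y_0$. By (R), the map $Y\dashrightarrow Y_0$ is a morphism.

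Now let $Y_0$ contain a neutral curve $C_0$. We construct a base that does not dominate $Y_0$. By Chow's lemma, there are a modification $Y\to Y_0$ with $Y$ quasi-projective and a curve $C\subseteq Y$ mapping onto $C_0$. Then $C$ is neutral. Let $I$ be the set of $i$ with $C\subseteq Y_i$; the other loci do not meet $C$. The modification $q_I$ contracts $C$.

Choose sections $s_0,\dots,s_m$ of a high power of an ample bundle on $Y$ such that $s_1,\dots,s_m$ vanish on $C$ and embed $Y\setminus C$ into $\PP^{m-1}$, whereas $s_0$ does not vanish identically on $C$. Let $Y'_I$ be the normalized closure of the image of
$$
h:=\bigl(q_I,[s_0:\ldots:s_m]\bigr)\colon\ Y_I\ \dashrightarrow\ Z_I\times\PP^m .
$$
It contains $Y_I\setminus C$ as an open subset. Both $Y_I$ and $Y_I'$ are proper over $Z_I$, so the same valuations have centers on them. Glue $Y\setminus C$ and $Y_I'$ along $Y_I\setminus C$ to a prevariety $Y'$. A valuation with centers on both pieces has its center on $Y$ in $Y_I\setminus C$, so the two centers agree. Hence $Y'$ is separated.

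For $i\in I$, the open set $(Y_i\setminus C)\cup Y_I'$ maps to $Z_i$, and this map is proper by (V2). For $i\notin I$, the set $Y_i$ is open in $Y'$. So $Y'$ is a base. On $C\setminus\{s_0=0\}$, the map $h$ is defined and constant. As $Y$ is normal and normalization is finite, the same holds for $Y\dashrightarrow Y'$. Since $Y\to Y_0$ does not contract $C$, the map $Y'\dashrightarrow Y_0$ is not a morphism.

\smallskip
We prove (2), first near a given point $y\in Y$. Let $I$ be the set of $i$ with $y\in Y_i$, and put
$$
V\ :=\ Y_I\setminus\pi\Bigl(\tX\setminus\bigcup_{i\in I}\tX(\D^i)\Bigr).
$$
By assumption, $V$ is open. It consists of the points of $Y_I$ at which every cell belongs to some $\D^i$ with $i\in I$. In particular, $y\in V$.

Let $C\subseteq Y_I$ be a curve that is contracted by $q_I$ and meets $V$. Its generic point lies in $V$, so each cell there belongs to some $\D^i$ with $i\in I$. All evaluations of these $\D^i$ have degree zero on $C$. Hence $C$ is neutral. By Lemma~\ref{lem:neutral}(1), a cell at an arbitrary point of $C$ lies in a mark over $C$. The generic cell of this mark belongs to some $\D^i$ with $i\in I$, and, by compatibility, so does the given cell. This shows $C\subseteq V$.

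By (R), the set $V$ is a union of fibers of $q_I$. Conversely, a neutral curve meeting $V$ lies in $Y_I$ and is contracted by $q_I$, again by Lemma~\ref{lem:neutral}(1). Thus, $V$ contains every neutral curve that it meets, and the modification $V\to q_I(V)$ contracts exactly these curves.

Finitely many such sets $V$ cover $Y$. By (R), any intersection of them is a union of fibers for each of the modifications involved, and its images are canonically isomorphic. So the modifications glue to a proper birational surjection $q\colon Y\to Y_0$ onto a normal prevariety, which contracts exactly the neutral curves. Since $Y$ is separated, so is $Y_0$. By Lemma~\ref{lem:neutral}(1) and (R), each $Y_i$ is a union of fibers of $q$, and $q_i$ factors through a morphism $q(Y_i)\to Z_i$. This morphism is proper because $q_i$ is. Hence $Y_0$ is a base. A neutral curve in $Y_0$ would be the image of a neutral curve in $Y$, by Lemma~\ref{lem:neutral}(2). So there is none, and (1) applies.

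\smallskip
We prove (3). Let $X\to X'$ be proper and equivariant, and let $X'\to Q$ be a good quotient onto a variety. The invariant morphism $\tX\to Q$ factors through $Y$, because each $\tX(\D^i)\to Y_i$ is a good quotient. Thus, $\pi$ decomposes as
$$
\tX\ \to\ X'\times_QY\ \to\ Y .
$$
The first map is proper, since $\tX\to X'$ is. The second is a good quotient, since taking $T$-invariants commutes with base change. Both maps send invariant closed sets to closed sets.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
Theorems~\ref{thm:complete}, \ref{thm:class} and~\ref{thm:base} show that the assignment is well defined and surjective. An equivariant isomorphism $X(\Xi')\to X(\Xi)$ is given by a birational map $\psi\colon Y'\dashrightarrow Y$ and an $\ff$. It exhibits $Y'$ and $Y$ as bases of the same variety. Neither has a neutral curve, so $\psi$ is an isomorphism, and Theorem~\ref{thm:class}(1) gives $\psi^*\Xi=\Xi'+\dv(\ff)$. Thus, the isomorphisms on both sides correspond to each other.

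It remains to determine the automorphisms with $\psi=\mathrm{id}$. For each prime divisor $P$, the cells at its generic point have finitely many vertices, and translation by $\ord_P(\ff)\in N$ permutes them. Hence $\dv(\ff)=0$. As $Y$ is complete, this means $\ff\in\Hom(M,\KK^*)=T$.
\end{proof}

\section{Further examples}\label{sec:examples}

We begin with the reason why cells have to be germs, and not just polyhedra.

\begin{example}
Let $P_1,P_2$ be the axes of $Y=\Af^2$, and consider
$$
\CS^+\ =\ \bigl\{[0,1]\otimes P_1,\ \ \{1\}\otimes P_1+[0,1]\otimes P_2\bigr\}.
$$
Let $\CS^-$ arise by interchanging $P_1$ and $P_2$. These systems describe the two small resolutions of $\{xy=zw\}$, where $\KK^*$ acts with the weights $(1,-1,0,0)$. There are no marks, and at each point the fiber polyhedra form the same subdivision for both systems. The cells at the origin, however, are different.
\end{example}

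\begin{example}\label{ex:nonproj}
Let $Y$ be a normal, complete, non-projective variety, and let $\KK^*$ act on the second factor of $X=Y\times\PP^1$. Then $X$ is given by a system on $Y$ with affine loci. So there are no marks, and $Y$ is the smallest base. Hence Theorem~\ref{thm:base} requires bases that are not semiprojective.
\end{example}

\begin{example}
If $X$ is semiprojective, then so is its smallest base. Choose an ample $T$-linearized line bundle, with section ring $R$. By Theorem~\ref{thm:AH} and Lemma~\ref{lem:minimal}, the $(T\times\KK^*)$-variety $\Spec R$ is given by a pp-divisor $\E$ on a semiprojective variety $Z$, such that no complete curve has degree zero for all evaluations of $\E$.

Let $s\in R$ be homogeneous of degree $w=(u,d)$ with $d>0$. By~\cite[Prop.~3.3]{AHS}, the localization $R_s$ is given by the pp-divisor $\face(\E,w)$ on $Z\setminus Z(s)$. Projecting its coefficients to $N_\QQ$ gives a pp-divisor for the chart $X_s$. So $Z$ is a base of $X$.

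Suppose that $C\subseteq Z$ is neutral. Each $w\in\tail(\E)^\vee$ with $d>0$ has a positive multiple that is the degree of an $s$ with $C\not\subseteq Z(s)$. Adding the chart $X_s$ to the covering, we infer $C\cap Z(s)=\emptyset$ from Lemma~\ref{lem:neutral}. So $\E(w)\cdot C=0$ for these $w$, and by continuity for all $w$, a contradiction. Hence $Z$ is the smallest base. By~\cite[Secs.~6 and~8]{AH}, it is the normalized main component of the limit of the GIT quotients. For projective $X$ in characteristic zero, this is the normalized Chow quotient~\cite{BHK}.
\end{example}

In complexity at most one, every $T$-variety has exactly one base. The last two examples show that, in higher complexity, the assumption of Theorem~\ref{thm:base}(2) cannot be dropped. In both, we use that a morphism onto the smallest base contracts exactly the neutral curves, by Theorem~\ref{thm:base}(1) and Lemma~\ref{lem:neutral}(2).

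\begin{example}[A smooth quasi-affine variety without a smallest base]
Let $\KK^*$ act on $\Af^4$, with coordinates $a,b,c,z$ of weights $1,1,-1,0$, and set
$$
X\ :=\ \Af^4\setminus\{c=z=0\}.
$$
Put $x=ac$, $y=bc$ and $\chi=c^{-1}$. Let $Y$ be the blow-up of $\Spec\KK[x,y,z]$ along the line $x=y=0$, with exceptional divisor $E\cong\PP^1\times\Af^1$. The chart $\{c\ne0\}$ is given by the trivial pp-divisor with tail cone $\{0\}$ and locus $Y$. The chart $\{z\ne0\}$ is given by
$$
\D\ =\ [-1,0]\otimes E+\emptyset\otimes\dv(z).
$$
The complete curves of $Y$ are the $C_t=\PP^1\times\{t\}\subseteq E$. The curve $C_0$ misses $\Loc(\D)$, so it is neutral. For $t\ne0$, we have $\D(1)\cdot C_t=1$, so $C_t$ is not neutral. By the rigidity lemma, a morphism contracting $C_0$ contracts all $C_t$. Hence $X$ has no smallest base.
\end{example}

\begin{example}[Complexity two]
Let $\KK=\mathbb C$, and let $Z\subseteq\Af^3$ be the normal surface $f_3+f_4=0$, where $f_d$ is a general form of degree $d$. Blowing up the origin gives a smooth rational surface $Z'$, whose exceptional curve is the plane cubic $E=\{f_3=0\}$. The group $\Pic(Z')$ is countable. So we can choose $p\in E$ such that no $\Of_E(mp)$ with $m>0$ extends to $Z'$.

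Let $\beta\colon Y\to Z'$ be the blow-up of $p$, with exceptional curve $P$, and let $E'$ be the strict transform of $E$. These are the only complete curves of $Y$. Let $\D$ be the trivial pp-divisor with tail cone $\{0\}$ and locus $Y$. Let $\D':=\{1\}\otimes P$, with locus an affine open subset of $Y\setminus E'$ that meets $P$. The system $\{\D,\D'\}$ is separated, and no mark contains a cell of $\D'$. By Theorem~\ref{thm:glue}, it defines a threefold $X$ with a $\KK^*$-action. The curve $E'$ is neutral, and $P$ is not.

Suppose that a modification $q\colon Y\to Y_0$ contracts $E'$ and no other curve. The complement of an affine neighbourhood of $q(E')$ has pure codimension one and meets the complete curve $q(P)$. So there is a curve $G\subseteq Y$ with $G\cap E'=\emptyset$ and $m:=G\cdot P>0$. Restricting $G=\beta^*\beta_*G-mP$ to $E'$ gives
$$
\Of_{Z'}(\beta_*G)|_E\ \cong\ \Of_E(mp),
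$$
contrary to the choice of $p$. Hence $X$ has no smallest base.
\end{example}

\end{document}
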